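\documentclass[onecolumn,pre,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newenvironment{pf}{\noindent{\em Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\title{Exact phase boundary slopes for spin glasses on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We determine the slope of the disorder--temperature phase boundary at the
pure critical point for Ising models on arbitrary hierarchical lattices. The
result is rigorous, allows for frustration, and holds whether or not the
disorder is relevant. On self-dual hierarchical lattices Domany's value is
the minimum of the slope. The possible slopes are dense in
$[3.2091\ldots,3.8737\ldots]$ for the $\pm J$ model and in
$[1.3292\ldots,1.3695\ldots]$ for bond dilution, and none lies outside.
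Our formula reproduces the numerical values of Ohzeki {\em et al.}, who took
deviations from Domany's value as evidence of relevant disorder. We prove
that disorder is irrelevant on their lattices. If multi-spin interactions are
admitted, the lattices with relevant disorder and those with irrelevant
disorder each give a dense set of slopes. The slope therefore does not probe
the relevance of disorder.

\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A small concentration $q=1-p$ of impurity bonds shifts the critical
temperature of an Ising ferromagnet,
\begin{equation}
T_c(q)/T_c(0)=1-\zeta q+\cdots ,
\end{equation}
and may also change its universality class \cite{harris}. Perturbation
theory \cite{harris,domany} gives for the square lattice
$\zeta_{\rm D}=3.2091\ldots$ with bimodal ($\pm J$) disorder and
$\zeta_{\rm D}=1.3292\ldots$ with bond dilution. Domany's derivation rests
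on duality, which suggests that these numbers are shared by all self-dual
lattices on which the disorder is not relevant.

Ohzeki, Thomas, Katzgraber, Bombin and Martin-Delgado \cite{otkbm} tested
this on three self-dual hierarchical lattices, labeled $b=2$, $3$ and $4$.
They evaluated a conjectural duality condition \cite{onb} on clusters of
growing size. The estimates converged to $\zeta_{\rm D}$ for $b=2$ and to
larger values for $b=3$ and $4$. They concluded that disorder is relevant on
the last two lattices and proposed the slope as a general test of relevance.
Antenucci, Crisanti and Leuzzi \cite{acl} objected that a deviation from
$\zeta_{\rm D}$ need not imply a new fixed point, and on the hierarchical
lattices they studied they found numerically a flow toward the pure one. On
the square lattice, later cluster calculations recovered the perturbative
slopes to high precision for bond \cite{oj} and site \cite{bgc} disorder.
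To our knowledge no exact expression for the slope on a general hierarchical
lattice has been given, and its possible values have not been determined.

In this work we solve both problems. Theorem~\ref{th:slope} locates the true
phase boundary of any hierarchical lattice, for any bounded impurity
distribution. The slope is an average over an explicit self-similar
distribution of critical bond energies. Theorem~\ref{th:range} gives the
exact range of the slope on self-dual hierarchical lattices and characterizes
those that attain $\zeta_{\rm D}$. It also shows that the proposed test fails
in both directions. What the excess over $\zeta_{\rm D}$ measures is how
unequal the bond energies of the {\em pure} lattice are.

Two ingredients are standard. The response to a single impurity is that of
Harris \cite{harris}. The eigenvalues of the linearized recursion, and the
criterion for relevance that follows from them, are known from
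Refs.~\cite{ab,dg,efrat}. We add the eigenfunctions in closed form and a
control of the nonlinear flow that does not require ferromagnetic couplings.

\section{Hierarchical lattices}
\label{sec:hierarchical}

\subsection{Review: Recursion relations}
\label{sec:review}

A hierarchical lattice \cite{berker} is built by repeatedly replacing every
bond by a unit cell with $N$ bonds and two boundary spins $S_A$, $S_B$. Let
$\sigma_i$ be the product of the two spins on bond $i$, and let
$\sigma_0=S_AS_B$. The possible values of $(\sigma_0,\ldots,\sigma_N)$ form a
group $\mathcal C$ under componentwise multiplication, i.e., a binary linear
code. We use nothing else, so we call any such group a cell. Cells that do
not come from a graph describe Ising spins with multi-spin interactions. We
assume throughout:
\begin{itemize}
\item[(a)] No $\sigma_i$, $0\le i\le N$, is identically $1$.
\item[(b)] No $\sigma_i$, $i\ge1$, is identically equal to $\sigma_0$.
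\item[(c)] Every element with $\sigma_0=-1$ has at least two further negative entries.
\end{itemize}
For a graph without loops this says that $A$ and $B$ are not adjacent and
cannot be separated by cutting fewer than two bonds.

Summing over the internal spins gives the renormalized coupling
\begin{equation}
R(K_1,\ldots,K_N)=\frac12\ln\frac{Z_+}{Z_-},\qquad
Z_\pm=\sum_{\sigma\in\mathcal C,\ \sigma_0=\pm1}e^{\sum_{i\ge1}K_i\sigma_i}.
\end{equation}
Its derivatives are half-differences of cumulants of the $\sigma_i$. They are
therefore bounded at every order, and $|\partial_iR|\le1$. We abbreviate
$R(K,\ldots,K)$ as $R(K)$.

The bare couplings are $K\tau$, with $K=J/T$ and independent $\tau$ drawn from
\begin{equation}
P(\tau)=(1-q)\,\delta(\tau-1)+q\,\nu(\tau).
\end{equation}
Here $\nu$ is any distribution of bounded support. It is concentrated at
$-1$ for the $\pm J$ model and at $0$ for bond dilution. The coupling $X_s$
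between the boundary spins after $s$ steps obeys
\begin{equation}
X_0=K\tau,\qquad X_{s+1}=R\big(X_s^{(1)},\ldots,X_s^{(N)}\big),
\label{eq:rg}
\end{equation}
with independent copies $X_s^{(i)}$. The correlation of the boundary spins is
$\tanh X_s$. Writing $\av{\cdots}$ for the disorder average, we call an initial
distribution {\em ferromagnetic} if $\av{e^{-2X_s}}\to0$ and
{\em paramagnetic} if $\av{|\tanh X_s|}\to0$.

\begin{lemma}
\label{le:sinks}
We have $|R|\le\frac12\sum_i|K_i|$. A distribution is ferromagnetic if and
only if $\av{e^{-2X_s}}<2^{-N}$ for some $s$, and paramagnetic if and only if
$\av{|\tanh X_s|}<2^{-N}$ for some $s$. In particular, both phases are open
sets in $K$.
\end{lemma}

\begin{pf}
Multiplication by any $\xi\in\mathcal C$ with $\xi_0=-1$ exchanges the terms
of $Z_+$ and $Z_-$, so $|R|\le\sum_{i\ge1:\,\xi_i=-1}|K_i|$. By (a) and (b)
the pair $(\sigma_0,\sigma_i)$ takes its four values equally often on
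$\mathcal C$. Averaging over $\xi$ gives the first claim. Next,
\begin{equation}
e^{-2R}\le\sum_{\xi:\,\xi_0=-1}\ \prod_{i\ge1:\,\xi_i=-1}e^{-2K_i},\qquad
|\tanh R|\le\sum_{F}\prod_{i\in F}|\tanh K_i| ,
\label{eq:peierls}
\end{equation}
where $F\subset\{1,\ldots,N\}$ runs over the sets with
$\prod_{i\in F}\sigma_i\equiv\sigma_0$. For the first bound, keep only the
all-plus term of $Z_+$. For the second, use Ginibre's inequality
$|\langle\sigma_0\rangle_{\{K_i\}}|\le\langle\sigma_0\rangle_{\{|K_i|\}}$
\cite{ginibre} and the high-temperature expansion, whose denominator is then
at least one. Each sum has at most $2^N$ terms, and each term has at least two
factors by (a)--(c). Thus, if $f_s$ is either of the two averages and
$f_s\le1$, then $f_{s+1}\le2^Nf_s^2$.
\end{pf}

\begin{lemma}
\label{le:pure}
The map $R(K)$ has exactly one fixed point $K_c$ in $(0,\infty)$, and
$R'(K_c)>1$. Its iterates tend to $\infty$ for $K>K_c$ and to $0$ for
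$0<K<K_c$.
\end{lemma}

\begin{pf}
We use the Moore--Shannon argument in its random-cluster form
\cite{grimmett}. Give $\omega\subset\{1,\ldots,N\}$ the weight
$v^{|\omega|}|\mathcal C_\omega|$, where $v=e^{2K}-1$ and $\mathcal C_\omega$
is the subgroup with $\sigma_i=1$ for $i\in\omega$. These weights satisfy the
FKG lattice condition, because
$\mathcal C_\omega\mathcal C_{\omega'}\subset\mathcal C_{\omega\cap\omega'}$.
Let $g(\omega)$ be the indicator that $\sigma_0\equiv1$ on
$\mathcal C_\omega$, so that $\langle g\rangle=\tanh R$. Both $g$ and
$|\omega|-g$ are increasing. The first is not constant, and the second depends
on every bond by (b). Conditioning on a bond on which both depend, the FKG
inequality shows that their covariance is strictly positive. Hence
$d\langle g\rangle/d\ln v>\langle g\rangle(1-\langle g\rangle)$, which says
that $(e^{2R}-1)/(e^{2K}-1)$ has a positive derivative. By
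Eq.~(\ref{eq:peierls}) this ratio tends to $0$ as $K\to0$ and to $\infty$ as
$K\to\infty$.
\end{pf}

\subsection{Computing phase-boundary slopes}
\label{sec:slope}

Set all couplings of the cell to $K_c$, and write the thermal average of
$\sigma_i$ at fixed $\sigma_0$ as
\begin{equation}
\langle\sigma_i\rangle_{\sigma_0}=c_i+a_i\sigma_0,\qquad\text{and let}\qquad
\lambda_r=\sum_{i=1}^Na_i^r .
\end{equation}
Then $a_i=\partial_iR$, and $a_i\ge0$ by Griffiths' inequality. Since
$(\sigma_0,\sigma_i)$ takes all four values, $|c_i\pm a_i|<1$. Thus $a_i<1$
and $\lambda_2<\lambda_1=R'(K_c)$. The usual linear criterion is that disorder
is irrelevant for $\lambda_2<1$ and relevant for $\lambda_2>1$
\cite{ab,dg,efrat}.

If the cell is embedded in a larger lattice where $\langle\sigma_0\rangle=E$,
then bond $i$ has the energy $\langle\sigma_i\rangle=c_i+a_iE$. Let $\pi_r$ be
the invariant distribution of the random contraction $E\mapsto c_i+a_iE$, with
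$i$ chosen with probability $a_i^r/\lambda_r$. Explicitly, $\pi_r$ is the
distribution of
\begin{equation}
E=c_{i_1}+a_{i_1}c_{i_2}+a_{i_1}a_{i_2}c_{i_3}+\cdots
\label{eq:series}
\end{equation}
with independent indices. Its support is a compact subset of $(-1,1)$.
Finally, define
\begin{equation}
k_E(x)=\frac{\tanh x}{1+E\tanh x},\qquad
\Phi(x)=\int k_E(x)\,d\pi_1(E),\qquad
V(x)=\int k_E(x)^2\,d\pi_2(E).
\end{equation}

\begin{theorem}
\label{th:slope}
Fix a cell, a distribution $\nu$, and a compact interval $I\subset(0,\infty)$
with $K_c$ in its interior. Let
\begin{equation}
\zeta=-\frac1{K_c}\int\Phi\big(K_c(\tau-1)\big)\,\nu(\tau)\,d\tau ,
\label{eq:zeta}
\end{equation}
and choose any $\gamma\in(1,2]$ with $\lambda_2^\gamma<\lambda_1$. There is a
constant $M$ such that the following holds for all small $q$ and all $K\in I$.
\begin{itemize}
\item[(i)] The model is ferromagnetic if $K\ge K_c(1+\zeta q)+Mq^\gamma$, and
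paramagnetic if $K\le K_c(1+\zeta q)-Mq^\gamma$.
\item[(ii)] If $\lambda_2<1$, there is a single critical coupling
$K_c(q)=K_c(1+\zeta q)+O(q^2)$. The model is ferromagnetic above it and
paramagnetic below it. At $K=K_c(q)$ the coupling $X_s$ converges in
probability to the pure value $K_c$.
\end{itemize}
\end{theorem}

An admissible $\gamma$ always exists, because $\lambda_1>\max(1,\lambda_2)$.
Equation~(\ref{eq:zeta}) therefore gives the slope for relevant disorder as
well.

The origin of the formula is an exact identity. Change the coupling of bond
$i$ alone to $K_c+x$, and let $K_c+\rho_i(x)$ be the renormalized coupling.
This multiplies $Z_\pm$ by $\cosh x+(c_i\pm a_i)\sinh x$. Therefore
\begin{equation}
\tanh\rho_i(x)=\frac{a_i\tanh x}{1+c_i\tanh x},\qquad\text{i.e.,}\qquad
k_E\big(\rho_i(x)\big)=a_i\,k_{c_i+a_iE}(x).
\label{eq:key}
\end{equation}
The linearized recursion acts on test functions as $Lf=\sum_if\circ\rho_i$.
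Equation~(\ref{eq:key}) and the invariance of $\pi_r$ give
\begin{equation}
L\Phi=\lambda_1\Phi,\qquad LV=\lambda_2V .
\label{eq:eigen}
\end{equation}
Thus $\Phi$ measures temperature and $V$ measures disorder, for impurities of
any strength and sign.

\subsection{The nonlinear flow}
\label{sec:flow}

We now prove Theorem~\ref{th:slope}. Constants $C$ and $O(\cdot)$ do not
depend on $q$, $s$ or $K\in I$.

The functions $\Phi$ and $V$ are bounded, as are their derivatives of every
order. Moreover $\Phi'>0$, $\Phi(0)=0$, $\Phi'(0)=1$, and $V(x)$ lies between
two positive multiples of $\min(x^2,1)$. For a random coupling $X$ we define
its center $Y$, its offset $d$ and its width $w$ by
\begin{equation}
\av{\Phi(X-Y)}=0,\qquad d=Y-K_c,\qquad w=\av{V(X-Y)} .
\end{equation}
The center is unique because $\Phi$ is strictly increasing. Primes on $d$ and
$w$ denote their values after one step of Eq.~(\ref{eq:rg}).

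\begin{lemma}
\label{le:step}
If $|d|$ and $w$ are small enough, then
\begin{equation}
|d'-\lambda_1d|\le C(d^2+w^2),\qquad |w'-\lambda_2w|\le C(|d|+w)\,w .
\label{eq:step}
\end{equation}
\end{lemma}

\begin{pf}
Let $\|h\|$ be the supremum of $|h|+|h'|+|h''|$. Taylor's formula for
$|x|\le1$ and boundedness for $|x|>1$ give
$|h(x)-h(0)-h'(0)\Phi(x)|\le C\|h\|V(x)$. If $\mu$ is the distribution of
$X-Y$, it follows that
\begin{equation}
\Big|\int h\,d(\mu-\delta_0)\Big|\le C\|h\|\,w .
\label{eq:taylor}
\end{equation}
Put $\rho(x_1,\ldots,x_N)=R(Y+x_1,\ldots,Y+x_N)-R(Y)$, and let $f$ be $\Phi$
or $V$. Write $\mu=\delta_0+(\mu-\delta_0)$ and expand $\mu^{\otimes N}$
according to the first two slots that carry the factor $\mu-\delta_0$. The
term without this factor contributes $f(0)=0$ to $\av{f(\rho)}$. Each term
with two factors is $O(w^2)$, by Eq.~(\ref{eq:taylor}) applied in both
variables. The terms with one factor sum to $\int L_Yf\,d\mu$, where $L_Y$ is
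defined like $L$ with $Y$ in place of $K_c$.

The function $L_Yf-Lf$ vanishes at $0$, and $\|L_Yf-Lf\|\le C|d|$ because the
derivatives of $R$ are bounded. With $\varepsilon=(|d|+w)w$,
Eqs.~(\ref{eq:eigen}) and (\ref{eq:taylor}) give
\begin{equation}
\av{\Phi(\rho)}=O(\varepsilon),\qquad \av{V(\rho)}=\lambda_2w+O(\varepsilon).
\end{equation}
In particular $\rho$ is small in probability. Hence $\av{\Phi(\rho-z)}$ has a
derivative below $-1/2$ for $z$ in a fixed neighborhood of $0$, and its zero
is $O(\varepsilon)$. The new center is thus $R(Y)+O(\varepsilon)$, and the new
width is $\av{V(\rho)}+O(\varepsilon)$. Since
$R(Y)=K_c+\lambda_1d+O(d^2)$, the lemma follows.
\end{pf}

The second inequality of Eq.~(\ref{eq:step}) is two-sided. For $\lambda_2>1$
any nonzero width grows geometrically near the pure fixed point, so the
disorder is indeed relevant.

With frustration we must also control rare couplings of large modulus. Let
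$W_s=\av{e^{4|X_s|}}$. If $|d_s|\le1$, Lemma~\ref{le:sinks} and the
Cauchy--Schwarz inequality on the event $|X_s-Y_s|>1$ give
\begin{equation}
W_{s+1}\le\av{e^{2|X_s|}}^N\le\Big(e^{2K_c+4}+\sqrt{CW_sw_s}\Big)^N .
\label{eq:tails}
\end{equation}
Fix $W\ge(e^{2K_c+4}+1)^N$ such that $W_0\le W$ for all $K\in I$ and all $q$.
The bound $W_s\le W$ then propagates as long as $|d_s|\le1$ and
$w_s\le1/(CW)$. Fix also a compact interval $I'\subset(0,\infty)$ with $I$ in
its interior.

\begin{lemma}
\label{le:escape}
For every small $\eta>0$ there is $w_*>0$ with the following property. A
distribution with $Y\in I'$, $\av{e^{4|X|}}\le W$, $w\le w_*$ and
$w^\gamma\le\eta|d|$ is ferromagnetic if $d>0$ and paramagnetic if $d<0$.
\end{lemma}

\begin{pf}
First let $|d|\ge\eta$. If the claim failed, a sequence of counterexamples
would converge in probability to a constant $Y\ne K_c$. After a fixed number
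$s$ of steps they converge in probability to the $s$th iterate of $Y$ under
$R$. The first inequality of Eq.~(\ref{eq:tails}) gives $W_s\le W^{N^s}$, so
the averages of $e^{-2X_s}$ and $|\tanh X_s|$ converge too. For large $s$ this
contradicts Lemmas~\ref{le:sinks} and \ref{le:pure}.

Now let $0<|d|<\eta$. The condition $w^\gamma\le\eta|d|$ implies $w\le\eta$
and $w^2\le\eta|d|$. Lemma~\ref{le:step} then gives
\begin{equation}
|d'/d-\lambda_1|\le2C\eta,\qquad w'\le(\lambda_2+2C\eta)\,w .
\label{eq:cone}
\end{equation}
For small $\eta$ the offset therefore keeps its sign and grows geometrically,
the ratio $w^\gamma/|d|$ shrinks by a fixed factor $\kappa<1$, and the bound
$W$ is preserved. After some number $s$ of steps we reach
$\eta\le|d_s|\le2\lambda_1\eta$. At that point
\begin{equation}
w_s^\gamma\le2\lambda_1\eta^2\kappa^s\qquad\text{and}\qquad
w_s\le(\lambda_2+2C\eta)^sw_* .
\end{equation}
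The first bound is small for large $s$, and the second for bounded $s$. Hence
$w_s\to0$ uniformly as $w_*\to0$, and the first case applies.
\end{pf}

\noindent{\em Proof of Theorem~\ref{th:slope}(i).}
The center of $X_0$ solves
$(1-q)\Phi(K-Y)+q\int\Phi(K\tau-Y)\nu(\tau)d\tau=0$. Thus $w_0=O(q)$ and
$Y=K+q\int\Phi(K(\tau-1))\nu(\tau)d\tau+O(q^2)$. With
$\Delta=K-K_c(1+\zeta q)$ this reads
\begin{equation}
d_0=\Delta\,\big(1+O(q)\big)+O(q^2).
\end{equation}
If $|\Delta|\ge Mq^\gamma$ with $M$ large, then $d_0$ has the sign of $\Delta$
and $w_0^\gamma\le\eta|d_0|$. Lemma~\ref{le:escape} applies.
\hfill$\square$\medskip

\noindent{\em Proof of Theorem~\ref{th:slope}(ii).}
Take $\gamma=2$. The two phases are open, disjoint and nonempty in $I$, so
some $K\in I$ belongs to neither. For such a $K$, Lemmas~\ref{le:step} and
\ref{le:escape} and Eq.~(\ref{eq:tails}) give by induction
\begin{equation}
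|d_s|\le w_s^2/\eta,\qquad
w_s\le\Big(\frac{1+\lambda_2}2\Big)^sw_0,\qquad W_s\le W .
\label{eq:stable}
\end{equation}
Hence $X_s\to K_c$ in probability. It remains to show that there is only one
such $K$.

Suppose that $K<\tilde K$ both belong to neither phase. Use the same $\tau$ for
both, and let $D_s=\tilde X_s-X_s$. Then
$D_{s+1}=\sum_i\tilde a_iD_s^{(i)}$, where $\tilde a_i$ is the mean of
$\partial_iR$ along the segment joining the two sets of arguments. Let
$\|\cdot\|_r$ denote $L^r$ norms over the disorder. We have
$|\tilde a_i|\le1$, and Eq.~(\ref{eq:stable}) gives
$\|\tilde a_i-a_i\|_4\le\epsilon_q$, where $\epsilon_q\to0$ as $q\to0$
uniformly in $s$.

Fix $1<\lambda<\lambda_1$ and an integer $r\ge4$ with $\lambda^r\ge2N$, and put
$H=2N^r$. With $\bar D_s=\av{D_s}$, we claim that
\begin{equation}
\|D_s-\bar D_s\|_2\le\bar D_s,\qquad\|D_s\|_r\le H\bar D_s .
\label{eq:claim}
\end{equation}
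For small $q$ this holds for $D_0=(\tilde K-K)\tau$. If it holds at step $s$,
then $\|D_{s+1}-\sum_ia_iD_s^{(i)}\|_2\le N\epsilon_qH\bar D_s$. For small $q$
we obtain
\begin{equation}
\bar D_{s+1}\ge\lambda\bar D_s,\qquad
\|D_{s+1}-\bar D_{s+1}\|_2\le\big(\sqrt{\lambda_2}+N\epsilon_qH\big)\bar D_s
\le\bar D_{s+1}.
\end{equation}
Next expand $(\sum_i|D_s^{(i)}|)^r$. By independence and H\"older's inequality,
each mixed term has an average of at most $\|D_s\|_1\|D_s\|_r^{r-1}$. Also
$\|D_s\|_1\le2\bar D_s$. Therefore
\begin{equation}
\|D_{s+1}\|_r^r\le\big(NH^r+2N^rH^{r-1}\big)\bar D_s^r
\le\big(H\lambda\bar D_s\big)^r\le\big(H\bar D_{s+1}\big)^r .
\end{equation}
This proves Eq.~(\ref{eq:claim}) for all $s$. It follows that
$\bar D_s\ge\lambda^s\bar D_0\to\infty$, which contradicts $W_s\le W$.
\hfill$\square$

\section{Self-dual lattices}
\label{sec:selfdual}

\subsection{Range of the slope}
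\label{sec:range}

A cell is self-dual if a permutation $i\mapsto i^*$ with $0^*=0$ maps
$\mathcal C$ onto its dual code $\mathcal C^\perp$. Planar cells that are
self-dual in the usual sense are examples. Close the cell by giving $\sigma_0$
a coupling $K_0$. The Kramers--Wannier relation, in Wegner's form
\cite{wegner}, is
\begin{equation}
Z_{\mathcal C}(\{K_i\})={\rm const}\times\prod_{i=0}^N(\sinh2K_i)^{1/2}\;
Z_{\mathcal C^\perp}(\{K_i^*\}),\qquad e^{-2K_i^*}=\tanh K_i .
\end{equation}
Differentiate its logarithm once and twice at the point where all $N+1$
couplings have the Onsager value $K=\frac12\ln(1+\sqrt2)$. There
$dK^*/dK=-1$, and we find in the closed cell
\begin{equation}
\langle\sigma_i\rangle+\langle\sigma_{i^*}\rangle=\sqrt2,\qquad
{\rm Cov}(\sigma_0,\sigma_i)={\rm Cov}(\sigma_0,\sigma_{i^*}) .
\label{eq:kw}
\end{equation}
For $i=0$ the first relation gives $\tanh(K+R(K))=1/\sqrt2=\tanh2K$. Hence
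$K_c$ is the Onsager coupling, and $t\equiv\tanh K_c=\sqrt2-1$. Define
\begin{equation}
u_i=\langle\sigma_i\rangle-1/\sqrt2=c_i+(a_i-1)/\sqrt2 .
\end{equation}
Since ${\rm Cov}(\sigma_0,\sigma_i)=a_i/2$, Eq.~(\ref{eq:kw}) becomes
\begin{equation}
u_{i^*}=-u_i,\qquad a_{i^*}=a_i .
\label{eq:sym}
\end{equation}

Consider impurities of a single strength $\tau<1$, and let
\begin{equation}
\Gamma=\coth\big(K_c(1-\tau)\big)-\frac1{\sqrt2},\qquad
u_*=1-\frac1{\sqrt2},\qquad
\zeta_{\rm D}=\frac1{K_c\Gamma},\qquad
\zeta_{\max}=\frac{\Gamma}{K_c(\Gamma^2-u_*^2)} .
\end{equation}
Note that $\Gamma>u_*$. For the $\pm J$ model $\Gamma=1/\sqrt2$, and for bond
dilution $\Gamma=1+1/\sqrt2$. In both cases $\zeta_{\rm D}$ is Domany's value.

\begin{theorem}
\label{th:range}
For every impurity strength $\tau<1$ the following holds.
\begin{itemize}
\item[(i)] Every self-dual cell has $\zeta_{\rm D}\le\zeta<\zeta_{\max}$.
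Equality holds if and only if $u_i=0$ for all bonds with $a_i>0$.
\item[(ii)] The slopes of planar self-dual cells with irrelevant disorder,
$\lambda_2<1$, are dense in $[\zeta_{\rm D},\zeta_{\max}]$ and include
$\zeta_{\rm D}$.
\item[(iii)] The slopes of self-dual cells with relevant disorder,
$\lambda_2>1$, are dense in $[\zeta_{\rm D},\zeta_{\max}]$ and include
$\zeta_{\rm D}$.
\end{itemize}
\end{theorem}

\noindent{\em Proof of (i).}
In the variable $u=E-1/\sqrt2$ the random contraction is $u\mapsto u_i+a_iu$,
so that
\begin{equation}
u=u_{i_1}+a_{i_1}u_{i_2}+a_{i_1}a_{i_2}u_{i_3}+\cdots .
\label{eq:useries}
\end{equation}
By Eq.~(\ref{eq:sym}) the distribution of $u$ is symmetric. Since $E<1$, this
forces $|u|<u_*$. Equation~(\ref{eq:zeta}) becomes
\begin{equation}
\zeta=\frac1{K_c}\int\frac{d\pi_1}{\Gamma-u}
=\frac1{K_c}\int\frac{\Gamma\,d\pi_1}{\Gamma^2-u^2},
\label{eq:sd}
\end{equation}
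and both bounds follow. Equality requires $u=0$ almost surely, i.e., that $0$
is fixed by every map with $a_i>0$.
\hfill$\square$\medskip

Parts (ii) and (iii) are proved in Secs.~\ref{sec:results} and
\ref{sec:golay}. To evaluate Eq.~(\ref{eq:sd}), expand it in the moments
$\mu_n$ of $u$, which follow recursively from the invariance of $\pi_1$:
\begin{equation}
\frac{\zeta}{\zeta_{\rm D}}=\sum_{n\ge0}\frac{\mu_{2n}}{\Gamma^{2n}},\qquad
(\lambda_1-\lambda_{n+1})\,\mu_n=\sum_i\sum_{j<n}\binom nj
a_i^{j+1}u_i^{n-j}\mu_j .
\label{eq:moments}
\end{equation}
The series converges geometrically. Its first correction is
$\mu_2=\sum_ia_iu_i^2/(\lambda_1-\lambda_3)$.

We also need the effect of replacing a bond $i$ of a self-dual cell by
another self-dual cell. At $K_c$ the inserted cell acts as a single bond, so
the data of the other bonds do not change. A bond $k$ of the inserted cell
acquires
\begin{equation}
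a_{ik}=a_ia_k,\qquad u_{ik}=u_k+a_ku_i .
\label{eq:subst}
\end{equation}
This substitution is the 2-sum of matroid theory and commutes with duality
\cite{oxley}. It preserves self-duality if $i$ and $i^*$ are always treated
alike.

\subsection{Results}
\label{sec:results}

The self-dual cells of Ref.~\cite{onb} reduce to a Wheatstone bridge when
series and parallel bonds are combined. Let $m=b-1$, and let $\mathcal W_b$ be
the bridge in which two opposite arms are chains of $m$ bonds and the other
two are bundles of $m$ parallel bonds. The central bond is single. Duality
exchanges chains and bundles, so $\mathcal W_b$ is self-dual. We identify
$\mathcal W_2$, $\mathcal W_3$ and $\mathcal W_4$ with the cells of
Ref.~\cite{otkbm}. The comparison with its tables below confirms this.

Let $x_{1,2}$, $z_{1,2}$ and $t_{\rm br}$ be the hyperbolic tangents of the
couplings of the chains, the bundles and the central bond. Then
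\begin{equation}
\tanh R=\frac{x_1z_2+x_2z_1+t_{\rm br}(x_1x_2+z_1z_2)}
{1+t_{\rm br}(x_1z_1+x_2z_2)+x_1x_2z_1z_2}.
\end{equation}
The high-temperature polynomial $\Xi$ of the closed cell is the denominator
plus $\tanh K_0$ times the numerator. At the critical point $x_{1,2}=t^m$ and
$z_{1,2}=(1-t^m)/(1+t^m)$. For a chain bond,
$a_i=t^{m-1}\partial\tanh R/\partial x_1$ and
$\langle\sigma_i\rangle=t+2x_1\,\partial\ln\Xi/\partial x_1$. The bundle bonds
follow from Eq.~(\ref{eq:sym}).

Put $\chi=\cosh2mK_c$, $\psi=\sinh2mK_c$ and $Q=\chi^2+\sqrt2\psi$. Carrying
out the derivatives, the central bond has $a_i=a_{\rm br}$ and $u_i=0$. The
$4m$ remaining bonds have $a_i=a$, with $u_i=-\bar u$ on the chains and
$u_i=\bar u$ on the bundles, where
\begin{equation}
a_{\rm br}=\frac{\chi^2-\sqrt2\psi}{Q},\qquad a=\frac\chi Q,\qquad
\bar u=\frac{(\chi-1)(\sqrt2\psi-\chi)}{\sqrt2\,Q}.
\label{eq:wb}
\end{equation}
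Since $\psi\ge m\sinh2K_c=m$, we obtain
\begin{equation}
1-\lambda_2=\frac{4\chi^2(\sqrt2\psi-m)}{Q^2}>0 .
\end{equation}
{\em Disorder is therefore irrelevant for every $b$.} By
Theorem~\ref{th:slope}(ii), the phase boundary at small $q$ flows to the pure
fixed point, for the $\pm J$ model as well as for bond dilution. On the other
hand $\bar u=0$ only for $b=2$, where the closed cell is a tetrahedron and all
its bonds are equivalent. Hence $\zeta=\zeta_{\rm D}$ exactly for $b=2$, and
$\zeta>\zeta_{\rm D}$ for all $b\ge3$.

For $b=3$, Eq.~(\ref{eq:wb}) gives $a_{\rm br}=5/13$, $a=3/13$ and
$\bar u=\sqrt2/13$. The $\pm J$ slope is
\begin{equation}
\zeta=\frac{\sqrt2}{K_c}\Big(1+\frac2{95}+\frac{488}{814625}+\cdots\Big)
=3.278659\ldots .
\end{equation}
Table~\ref{tab:results} collects the results. All six slopes for $b=2,3,4$
agree with Tables I--III of Ref.~\cite{otkbm} in every digit shown.

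\begin{table}[!tb]
\caption{
Eigenvalues and slopes from Eqs.~(\ref{eq:moments}) and (\ref{eq:wb}). The
limit $b\to\infty$ is $\zeta_{\max}$. The last line is the cell of
Sec.~\ref{sec:golay}, the only one listed on which disorder is relevant.
\label{tab:results}}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}} l r r r r r r}
\hline\hline
cell & $\lambda_1$ & $\lambda_2$ & $\lambda_3/\lambda_1$ & $\mu_2$ & $\zeta$ ($\pm J$) & $\zeta$ (bond diluted)\\
\hline
$b=2$ & $1.8284$ & $0.7157$ & $0.15824$ & $0$ & $3.209113$ & $1.329258$\\
$b=3$ & $29/13$ & $97/169$ & $341/4901$ & $1/95$ & $3.278659$ & $1.334083$\\
$b=4$ & $2.0860$ & $0.6154$ & $0.15330$ & $0.032956$ & $3.439024$ & $1.344498$\\
$b\to\infty$ & & & & $u_*^2$ & $3.873742$ & $1.369574$\\
Golay & $161/33$ & $1127/1089$ & $49/1089$ & $0$ & $3.209113$ & $1.329258$\\
\hline\hline
\end{tabular*}
\end{table}

\medskip\noindent{\em Proof of Theorem~\ref{th:range}(ii).}
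In each arm of $\mathcal W_b$, replace $\ell$ of the $m$ bonds by the
$j$-step lattice of $\mathcal W_2$. The new cell is planar and self-dual. By
Eq.~(\ref{eq:subst}) it still has $\lambda_2<1$. The bonds $k$ of an inserted
lattice have $u_k=0$, $a_k\le t^j$ and $\sum_ka_k=\Lambda^j$, with
$\Lambda=2\sqrt2-1$.

Let $m\to\infty$ with $j$ fixed and $\ell/m\to\alpha$. Then $a\to0$ and
$\bar u\to u_*$. The series (\ref{eq:useries}) starts with a number $G$ of
central-bond indices. This number is geometrically distributed, with mean at
most $1/(4ma)$. The mean of $1-a_{\rm br}^G$ is thus at most
$(1-a_{\rm br})/(4ma)\le1/m$, so $a_{\rm br}^G\to1$ in probability. The terms
that follow the first other index sum to at most $au_*\to0$.

In the limit, therefore, $|u|=u_*$ with probability
$(1-\alpha)/(1-\alpha+\alpha\Lambda^j)$, and $|u|\le t^ju_*$ otherwise. This
probability takes every value in $[0,1]$, and $j$ is arbitrary.
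Equation~(\ref{eq:sd}) gives the density. The case $\ell=0$ shows that the
slope of $\mathcal W_b$ itself tends to $\zeta_{\max}$.
\hfill$\square$

\subsection{Convergence of the duality estimates}
\label{sec:duality}

The condition used in Refs.~\cite{otkbm,onb} is $\av{f(X_s)}=0$, with
$f(X)=\ln[(1+e^{-2X})/\sqrt2]$. We can now show that it gives the true slope
as $s\to\infty$. Direct integration gives
\begin{equation}
f(K_c+x)=\ln\frac{1+t\tanh x}{1+\tanh x}=-\int_t^1k_E(x)\,dE ,
\end{equation}
and $E\in[t,1]$ corresponds to $u\in[-u_*,u_*]$. To first order in $q$ and
$K-K_c$ the condition involves only $L^s$ applied to this function. By
Eq.~(\ref{eq:key}), the resulting estimate $\zeta^{(s)}$ is exactly
Eq.~(\ref{eq:sd}), with $\pi_1$ replaced by the distribution obtained from a
uniform $u\in[-u_*,u_*]$ after $s$ random contractions.

The finite-$s$ and limiting variables can be written as $U+\Pi u'$ and
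$U+\Pi u''$. Here $U$ is the sum of the first $s$ terms of
Eq.~(\ref{eq:useries}) and $\Pi=a_{i_1}\cdots a_{i_s}$. The variables $u'$ and
$u''$ have mean zero and are independent of $(U,\Pi)$. The mean of $\Pi^2$ is
$(\lambda_3/\lambda_1)^s$. A second-order Taylor expansion about $U$ gives
\begin{equation}
\zeta^{(s)}-\zeta=O\big((\lambda_3/\lambda_1)^s\big),\qquad
\mu_2^{(s)}-\mu_2=\big(u_*^2/3-\mu_2\big)(\lambda_3/\lambda_1)^s .
\end{equation}
For $b=2$ we have $U=0$, so this rate is attained. In terms of the number of
bonds $N_B=5^s$, the error decays as $N_B^{-y}$ with
\begin{equation}
y=\frac{\ln(\lambda_1/\lambda_3)}{\ln5}=1.1455\ldots .
\end{equation}
This is the exact value of the exponent $y\approx1.15$ fitted in
Ref.~\cite{otkbm}.

\subsection{Relevant disorder with Domany's slope}
\label{sec:golay}

Concatenated self-dual codes define Ising models that are critical at the
Onsager point; see Refs.~\cite{kp,english} for the connection with quantum
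error correction. We take for $\mathcal C$ the extended binary Golay code
\cite{ms}. This cell has $11$ internal spins and $N=23$ multi-spin
interactions. The code equals its dual and has a doubly transitive
automorphism group. It has $1$, $759$, $2576$, $759$ and $1$ words with $0$,
$8$, $12$, $16$ and $24$ negative entries, respectively. In particular
(a)--(c) hold.

\medskip\noindent{\em Proof of Theorem~\ref{th:range}(iii).}
We may take $i^*=i$. Then $u_i=0$ for all $i$, and $\zeta=\zeta_{\rm D}$. By
double transitivity all $a_i$ have one value $a$, and in the closed cell any
two distinct $\sigma_i$ have covariance $a/2$. Hence
\begin{equation}
{\rm Var}\Big(\sum_{i=0}^{23}\sigma_i\Big)=12\,(1+23a).
\end{equation}
A word with $12+4n$ negative entries has $\sum_i\sigma_i=-8n$ and a Boltzmann
weight proportional to $t^{4n}$. From $\langle\sigma_i\rangle=1/\sqrt2$ we get
$\langle n\rangle^2=9/2$. Using $t^4+t^{-4}=34$ and $t^{12}+t^{-12}=39202$,
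\begin{equation}
\langle n^2\rangle=\frac{9\cdot39202+759\cdot34}{39202+759\cdot34+2576}
=\frac{493}{88}.
\end{equation}
The variance above is therefore $776/11$. This gives
\begin{equation}
a=\frac7{33},\qquad\lambda_2=23a^2=\frac{1127}{1089}>1 .
\end{equation}
The disorder is relevant, and yet the slope is exactly Domany's.

For the density, let $\mathcal P$ be any cell from part (ii). Take the
$j$-step Golay lattice and replace each of its bonds by the $s$-step lattice
of $\mathcal P$. By Eq.~(\ref{eq:subst}) the new self-dual cell has
$\lambda_2=(1127/1089)^j\lambda_2(\mathcal P)^s$, which exceeds one for $j$
large. Its variable $u$ is distributed as the first $s$ terms of
Eq.~(\ref{eq:useries}) for $\mathcal P$, plus a remainder of at most
$u_*(\max_ia_i)^s$, where the maximum is over the bonds of $\mathcal P$. Its
slope thus tends to that of $\mathcal P$ as $s\to\infty$, uniformly in $j$.
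\hfill$\square$

\section{Concluding Remarks}

On a hierarchical lattice the initial slope of the phase boundary is
determined by the bond energies of the pure critical system. Duality fixes the
mean of these energies at $1/\sqrt2$ but leaves their spread free. Domany's
value corresponds to zero spread, and convexity makes it a lower bound. The
numbers reported in Ref.~\cite{otkbm} are the true slopes, but the disorder on
those lattices is irrelevant, which supports the objection raised in
Ref.~\cite{acl}. Among self-dual hierarchical lattices, no measurement of the
slope to finite precision can decide between relevant and irrelevant disorder.

Three limitations remain. For $\lambda_2\ge1$ we have confined the transition
to a window of width $O(q^\gamma)$, which determines the slope, but we have not
shown that it is a single point. Our examples with relevant disorder use
multi-spin interactions, whereas those with irrelevant disorder are ordinary
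planar graphs. Finally, the proofs use the exact recursion and do not apply to
the square lattice.

\end{document}
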